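\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
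\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Pnc}{\mathbb{P}^{n.c.}}
\newcommand{\Snc}{\mathbb{S}^{n.c.}}

\begin{document}

\title{Noncommutative Tsen's theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary 14A22; Secondary 16S38, 16H10}

\begin{abstract}
Let $X$ be a regular projective variety of any dimension over any field, and let $\cA$ be an Azumaya algebra on $X$. We prove that the noncommutative conic bundles over $(X,\cA)$, defined by three categorical conditions which allow degenerate fibers, are exactly the noncommutative $\PP^1$-bundles of bimodules of rank $(4,1)$ over $\cA$ and a Frobenius order of finite global dimension. In particular, the noncommutative symmetric algebra of every such bimodule is noetherian. When $X$ is a point, we recover Nyman's theorem that homogeneous noncommutative curves of genus zero are noncommutative $\PP^1$-bundles.
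\end{abstract}

\maketitle

\section{Introduction}
We fix a field $k$. Categories and functors are $k$-linear, and a {\it variety} is an integral projective $k$-scheme.

Nyman \cite{tsen} proved that a homogeneous noncommutative curve of genus zero, in the sense of Kussin \cite{kussin}, is a noncommutative $\PP^1$-bundle in the sense of Van den Bergh \cite{vdb}. He assumed that two endomorphism rings are commutative, and removed this assumption in \cite{witt}. His result is a form of Tsen's theorem for conic bundles over a zero-dimensional base. To treat bases of arbitrary dimension, we call a nonzero small abelian category $\mathsf C$ a {\it $d$-fold} if
\begin{itemize}
\item its objects are noetherian,
\item its $\Ext$ groups are finite dimensional, and
\item $D^b(\mathsf C)$ has a Serre functor $S$ such that $\tau:=S[-d]$ maps $\mathsf C$ onto itself.
\end{itemize}
A {\it noncommutative conic bundle} over a $d$-fold $\sA$ is a $(d+1)$-fold $\sH$ with an exact functor $f^*:\sA\to\sH$ satisfying the following conditions.
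\begin{itemize}
\item[(C1)] ({\it Genus zero}) The functor $f^*:D^b(\sA)\to D^b(\sH)$ is fully faithful and has a right adjoint.
\item[(C2)] ({\it Anticanonical polarization}) Every nonzero object of $\sH$ receives a nonzero map from some $\tau^nf^*A$, where $n\in\mathbb Z$ and $A\in\sA$.
\item[(C3)] ({\it Homogeneity}) Every nonzero object of $\sH$ has a nonzero map to or from some $f^*A$.
\end{itemize}
Homogeneous curves of genus zero and commutative conic bundles satisfy these conditions (Section \ref{s.app}). As in \cite{tsen}, a homogeneity condition is needed: a weighted projective line with one point of weight two, and $f^*k=\cO$, satisfies (C1) and (C2) but not (C3).

A noncommutative $\PP^1$-bundle lies over a pair of bases, and our second base will be an order. A {\it regular order of dimension $d$} is a nonzero sheaf of algebras $\cB$, locally free of finite rank on a regular $d$-dimensional variety $X'$, such that the stalks of $\cB$ have finite global dimension and the bimodule $\omega_\cB:=\sHom_{X'}(\cB,\omega_{X'})$ is invertible. It is {\it Frobenius} if $\omega_\cB$ is locally free of rank one on one side, and hence on both. Azumaya algebras on regular varieties are examples. A sheaf bimodule has {\it rank $(m,n)$} if it is locally free of rank $m$ on the left and of rank $n$ on the right. We recall sheaf bimodules, and the constructions $\Snc$ and $\Pnc$, in Section \ref{s.sym}.

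\begin{theorem}\label{t.main}
Let $\cA$ be an Azumaya algebra on a regular variety of dimension $d\geq0$. If $\sH$ is a noncommutative conic bundle over $\coh\cA$, then there exist a Frobenius regular order $\cB$ of dimension $d$, a sheaf $\cA$-$\cB$-bimodule $\cE$ of rank $(4,1)$, and an equivalence
$$
\sH\equiv\Pnc(\cE)
$$
compatible with the pullback functors from $\coh\cA$.

Conversely, for every such $\cB$ and $\cE$, the algebra $\Snc(\cE)$ is noetherian and $\Pnc(\cE)$ is a noncommutative conic bundle over $\coh\cA$. This conic bundle determines $\coh\cB$ and the functor $-\otimes_\cA\cE$ up to equivalence.
\end{theorem}

Bimodules of rank $(2,2)$ and $(1,4)$ acquire rank $(4,1)$ after a Morita equivalence of the second base, so they are included. We do not assume that $\cO_X$ acts centrally on $\sH$, nor that $\sH$ is finite over a commutative variety.

Over a pair of division rings, the work of \cite{tsen,witt} was continued in \cite{species,cnrep,abstract}. The last of these characterizes noncommutative projective lines by the existence of a suitable infinite sequence of objects. Over a curve, Chan and Nyman \cite{mori} constructed noncommutative Mori contractions and asked for a theorem saying that they are $\PP^1$-fibrations. Theorem \ref{t.main} gives a necessary and sufficient criterion for this, but we do not investigate which of their contractions satisfy it. When both bases are smooth and commutative, noetherianity is due to Van den Bergh \cite{vdb} in rank $(2,2)$ and to de Thanhoffer de V\"olcsey and Presotto \cite{dtp} in rank $(4,1)$. In the former case the derived category and the Serre functor were described in \cite{imori,mori}.

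The proof has three parts. First, we replace the sequence of indecomposable bundles used in \cite{tsen} by the iterated orthogonals of $f^*D^b(\sA)$. This produces the second base as an abstract $d$-fold. Next, we show that this $d$-fold comes from an order on a projective variety. Finally, we prove noetherianity using convexity of Hilbert functions and, when $\cE$ is not central, a normal element.

\subsection{Conic bundles over other bases}
The first two parts of the proof work in greater generality. The terminology in the next statement is defined in Section \ref{s.sym}.

\begin{theorem}\label{t.general}
Let $\sA$ be a $d$-fold.
\begin{enumerate}
\item The noncommutative conic bundles over $\sA$ are exactly the categories $\Pnc(E)$, where $E:\sA\to\sB$ is an admissible functor to a $d$-fold which is noetherian and has Euler sequences.
\item If $\sA=\coh\cA$ for a regular order $\cA$, then for every such $E$ we have $\sB\equiv\coh\cB$ for a regular order $\cB$, and $E$ is given by a sheaf bimodule which is free of rank one over $\cB$.
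\end{enumerate}
\end{theorem}
When $\cA$ is not Azumaya, we do not have a numerical description of the bimodules which occur.

\subsection{Applications}
In Section \ref{s.app} we deduce the equivalences of \cite{tsen,witt}. We also show that every commutative conic bundle of smooth varieties is a noncommutative $\PP^1$-bundle, whether or not it has a section or degenerate fibers.

\section{Noncommutative symmetric algebras}\label{s.sym}
In this section we put the construction of \cite{vdb} in the form we need.

\subsection{Graded modules}
A functor $E:\sA\to\sB$ between $d$-folds is {\it admissible} if it is exact and has an exact right adjoint $E_1$. Put $\sA_n=\sA$ for $n$ even and $\sA_n=\sB$ for $n$ odd. Define exact functors $E_n:\sA_n\to\sA_{n+1}$ by $E_0=E$ and
\begin{equation}\label{e.period}
E_{n+2}=\tau E_n\tau^{-1}.
\end{equation}
By Serre duality, $E_{n+1}$ is right adjoint to $E_n$ for all $n\in\mathbb Z$.

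A {\it module} is a sequence of objects $M_n\in\sA_n$ with maps $\mu_n:E_nM_n\to M_{n+1}$ such that each sequence
$$
\cK_j(M):\qquad 0\to M_{j-1}\to E_jM_j\xrightarrow{\mu_j}M_{j+1}\to0
$$
is a complex. Here the first map is adjoint to $\mu_{j-1}$. We say $M$ is {\it finitely generated} if $M_n=0$ for $n\ll0$ and $\mu_n$ is onto for $n\gg0$. We say $M$ has {\it no socle} if every $\cK_j(M)$ is exact on the left, or equivalently, if $M$ has no nonzero bounded submodule.

The functor $M\mapsto M_n$ has a left adjoint $I_n$. The module $I_nA$ vanishes in degrees below $n$, equals $A$ in degree $n$, and is determined by the requirement that $\cK_j(I_nA)$ be exact in the middle and on the right for $j\geq n$. We say $E$ {\it has Euler sequences} if all these complexes, for $j\geq n$, are also exact on the left. We say $E$ is {\it noetherian} if submodules of finitely generated modules are finitely generated; it suffices to check this for the modules $I_nA$. In this case $\Pnc(E)$ is the category of finitely generated modules modulo the bounded ones. We write $\pi$ for the quotient functor, and the pullback functor is $\pi I_0$.

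\begin{lemma}\label{l.res}
Suppose $E$ has Euler sequences. Then each $I_n$ is exact, and there are exact sequences
\begin{equation}\label{e.res}
0\to I_{n+2}A\to I_{n+1}E_nA\to I_nA\to A\langle n\rangle\to0,
\end{equation}
where $A\langle n\rangle$ is $A$ placed in degree $n$. If $\cK_j(M)$ is exact for $j\geq n$, there is an exact sequence $0\to I_{n+1}M_{n-1}\to I_nM_n\to M_{\geq n}\to0$.
\end{lemma}

\begin{proof}
Consider a complex $0\to M'\to M\to M''\to0$ of modules for which $\cK_j$ is exact when $j>m$. If it is exact in degrees $m$ and $m+1$, the $3\times3$ lemma shows that it is exact in all higher degrees. The three assertions follow by taking $m=n-1$, $n+1$ and $n$, respectively.
\end{proof}

We will use the following version of a familiar device of I.~S.~Cohen.

\begin{lemma}\label{l.cohen}
Let $M$ be finitely generated. Any submodule which is not finitely generated lies in a submodule $N$ maximal with this property, and $M/N$ has no socle.
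\end{lemma}

\begin{proof}
The first assertion follows from Zorn's lemma. The second holds because finite generation of a submodule depends only on its components of large degree.
\end{proof}

\subsection{Orders and sheaf bimodules}
We write $\coh\cA$ for the category of coherent right $\cA$-modules.

\begin{lemma}\label{l.order}
A locally free coherent algebra $\cA$ on a regular $d$-dimensional variety is a regular order if and only if $\coh\cA$ is a $d$-fold. In this case $\tau=-\otimes_\cA\omega_\cA$.
\end{lemma}

\begin{proof}
A $d$-fold has global dimension at most $d$, and for $m\gg0$ we have $\Ext^i(M,N(m))=H^0(\mathcal{E}xt^i(M,N)(m))$. So under either hypothesis every coherent module is a perfect complex. Grothendieck duality then shows that $\Hom(M,N)$ is dual to $\Hom(N,M\otimes^{L}\omega_\cA[d])$ in $D^b(\coh\cA)$. Finally, $-\otimes^L\omega_\cA$ restricts to an autoequivalence of $\coh\cA$ exactly when $\omega_\cA$ is invertible.
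\end{proof}

Let $\cA$ and $\cB$ be regular orders of dimension $d$ on $X$ and $X'$. A {\it sheaf bimodule} $\cE$ is a coherent sheaf on $X\times X'$, with commuting left $\cA$- and right $\cB$-actions, whose support is finite over both factors. Its left and right module structures are its direct images on $X$ and $X'$. Tensor products are defined by convolution, and maps of bimodules correspond to natural transformations of the functors $-\otimes\cE$; see \cite[Section 3.1]{vdb}. The {\it generic fiber} of $\cE$ is the sum of its stalks at the $d$-dimensional points of its support. It is the generic stalk of either direct image.

Suppose $\cE$ is locally projective on each side. This is equivalent to admissibility of $E=-\otimes_\cA\cE$. Then $E_n=-\otimes\cE_n$, where $\cE_0=\cE$ and $\cE_{n+1}$ is the dual of $\cE_n$ as a right module. By (\ref{e.period}), $\cE_{n+2}\cong\omega^{-1}\otimes\cE_n\otimes\omega$. The {\it noncommutative symmetric algebra} $\bS=\Snc(\cE)$ is the $\mathbb Z$-algebra generated by $\bS_{n,n+1}=\cE_n$, with relations the images of the unit maps to $\cE_n\otimes\cE_{n+1}$. Our modules are the graded $\bS$-modules with coherent components, and $(I_nA)_j=A\otimes\bS_{nj}$. Thus $\Pnc(\cE):=\Pnc(E)$ consists of the noetherian objects of the category considered in \cite{vdb,tsen}.

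If $\cE$ has Euler sequences, then $I_n$ is exact, so each $\bS_{nj}$ is locally projective on the left. Therefore the exact sequences
\begin{equation}\label{e.euler}
0\to\bS_{n,j-1}\to\bS_{nj}\otimes\cE_j\to\bS_{n,j+1}\to0\qquad(j\geq n)
\end{equation}
are locally split on the left, and the Euler sequences survive any extension of scalars.

\section{Proof of the Main Theorem}

\subsection{The sequence of orthogonals}
Let $\sH$ be an abelian category such that $\sD=D^b(\sH)$ has a Serre functor $S$. Suppose we have strictly full triangulated subcategories $\sD_n$, $n\in\mathbb Z$, such that for every $n$, $\Hom(\sD_n,\sD_{n+1})=0$ and $\sD_n,\sD_{n+1}$ generate $\sD$. Then the inclusion of $\sD_n$ has a right adjoint $R_n$ and a left adjoint $L_n$, and there are functorial triangles
\begin{equation}\label{e.tri}
R_n\cF\to\cF\to L_{n+1}\cF\to.
\end{equation}
Let $S_n$ be the Serre functor of $\sD_n$, and let $\rho_n:\sD_n\to\sD_{n+2}$ be the restriction of $L_{n+2}[-1]$. This formalism is due to Bondal and Kapranov \cite{bk}. Its relation to iterated adjoints, which appears in Step 1 below, is studied in \cite{dks}.

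\begin{lemma}\label{l.rho}
The functor $\rho_n$ is an equivalence, $L_{n+2}\cong\rho_nR_n[1]$, and $\rho_n\cong SS_n^{-1}[-1]$. Suppose that $\sD_n$ and $\sD_{n+2}$ are closed under truncation and that $\rho_n(\sD_n\cap\sH)\subset\sH$. Then $\rho_n$ and its inverse are t-exact, and for $\cF\in\sH$ the cohomology of $R_n\cF$ lies in degrees $0$ and $1$.
\end{lemma}

\begin{proof}
Both $\sD_n$ and $\sD_{n+2}$ map equivalently to $\sD/\sD_{n+1}$, so $\rho_n$ is an equivalence. Applying $L_{n+2}$ to (\ref{e.tri}) gives the first formula. By Serre duality $S\sD_n=\sD_{n+2}$ and $S_n^{-1}\cong L_nS^{-1}$, which gives the second. An equivalence which preserves the hearts of bounded t-structures commutes with cohomology, and so does its inverse. Finally, $R_n$ is left t-exact and $L_{n+2}$ is right t-exact.
\end{proof}

\begin{prop}\label{p.forward}
Let $\sH$ be a noncommutative conic bundle over $\sA$. Then $\sH\equiv\Pnc(E)$, compatibly with pullback, for an admissible functor $E:\sA\to\sB$ which is noetherian and has Euler sequences.
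\end{prop}

\begin{proof}
Let $\sD_0=f^*D^b(\sA)$. Its inclusion has a right adjoint, and therefore, by Serre duality, a left adjoint. Put $\sD_1=\sD_0^\perp$ and $\sD_{n+2}=\tau\sD_n$. Then $\sD_{-1}={}^\perp\sD_0$, and we are in the situation above. Put $\sA_n=\sD_n\cap\sH$, and let $E_n$ be the restriction of $R_{n+1}$ to $\sD_n$.

\medskip
{\it Step 1: Adjunctions and Euler triangles.} For $A\in\sD_n$, (\ref{e.tri}) gives a triangle
\begin{equation}\label{e.ar}
\rho_nA\xrightarrow{i}E_nA\to A\to.
\end{equation}
For $B\in\sD_{n+1}$, composition with $i$ identifies $\Hom(E_nA,B)$ with $\Hom(\rho_nA,B)=\Hom(\rho_nA,E_{n+1}B)$. Thus $\rho_n^{-1}E_{n+1}$ is right adjoint to $E_n$.

For $\cF\in\sD$, let $\mu_n:E_nR_n\cF\to R_{n+1}\cF$ be obtained by applying $R_{n+1}$ to $R_n\cF\to\cF$. The latter map is inverted by $L_{n+2}$. So functoriality of (\ref{e.tri}) gives a triangle $\rho_nR_n\cF\to R_{n+1}\cF\to\cF\to$ with first map $\mu_n i$. Applying $R_{n+2}$, we get a triangle
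\begin{equation}\label{e.eulertri}
\rho_nR_n\cF\to E_{n+1}R_{n+1}\cF\xrightarrow{\mu_{n+1}}R_{n+2}\cF\to
\end{equation}
whose first map is adjoint to $\mu_n$.

\medskip
{\it Step 2: The functors $\rho_n$ and $E_n$ are t-exact.} Since $f^*$ is exact, $\sD_0$ is closed under truncation, and so is $\sD_2$. We have $\rho_0f^*\cong\tau f^*\tau^{-1}$, so the second part of Lemma \ref{l.rho} applies for $n=0$. Hence the spectral sequence $H^pR_0H^q\cF\Rightarrow H^{p+q}R_0\cF$ degenerates. It follows that $\sD_1=\ker R_0$, and therefore every $\sD_n$, is closed under truncation.

For $\cF\in\sH$, put $\Gamma_n\cF=H^0R_n\cF$, and let $\cF^{(n)}$ be the image of $\Gamma_n\cF\to\cF$. Suppose $\rho_n$ is t-exact. Then $H^1R_n$ is right exact on $\sH$ and vanishes on $\sA_n$. Since $\Gamma_n\cF^{(n)}=\Gamma_n\cF$, we get
\begin{equation}\label{e.trace}
H^1R_n\cF^{(n)}=0\quad\mbox{and}\quad\Gamma_n(\cF/\cF^{(n)})=0.
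\end{equation}
Now let $\cF\in\sA_{-1}$. The object $\cF/\cF^{(0)}$ has no nonzero map to $\sA_0$, because $\cF$ has none. By (\ref{e.trace}) it receives no nonzero map from $\sA_0$. So it vanishes by (C3). Therefore $R_0\cF$ lies in $\sH$ and maps onto $\cF$, with kernel $\rho_{-1}\cF$. Thus $E_{-1}$ and $\rho_{-1}$ are t-exact.

Conjugating by $\tau$, we see that all $\rho_n$, and all $E_n$ with $n$ odd, are t-exact. For $n$ even, $E_n$ is left t-exact because $R_{n+1}$ is, and right t-exact because its right adjoint is t-exact. In particular, for $A\in\sA_n$ the triangle (\ref{e.ar}) is a short exact sequence, so $E_n$ is faithful on $\sA_n$. From now on we identify $\sA_n$ with $\sA_{n+2}$ through $\rho_n$ when speaking of modules.

\medskip
{\it Step 3: The category $\sB:=\sA_1$ is a $d$-fold.} Let $B,B'\in\sB$ and $i>0$. The counit $E_0E_1B\to B$ is onto, since $E_1$ is faithful. It pulls a map $B\to B'[i]$ back to a class in $\Ext^i_\sA(E_1B,E_1B')$, and this class is killed by some epimorphism $A\to E_1B$. So the map is killed by the epimorphism $E_0A\to B$. By the effaceability criterion \cite[Proposition 3.1.16]{bbd}, $D^b(\sB)\to\sD_1$ is an equivalence. The functor $S_1[-d]\cong\rho_1^{-1}\tau$ is a t-exact equivalence, which proves the claim. Thus $E=E_0$ is admissible, and the $E_n$ are its iterated adjoints.

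\medskip
{\it Step 4: The equivalence.} We argue as in \cite{az}. By (\ref{e.eulertri}), $\Gamma\cF=(\Gamma_n\cF)_n$ is a module with no socle. As $E_nA\to A$ is onto, the subobjects $\cF^{(n)}$ increase with $n$. They stabilize at some $\cF'$. By (\ref{e.trace}), $\Gamma_n(\cF/\cF')$ vanishes for $n\gg0$, and hence for all $n$. So $\cF'=\cF$ by (C2), and $H^1R_n\cF=0$ for $n\gg0$. By (\ref{e.eulertri}), each truncation $\Gamma_{\geq m}\cF$ is finitely generated.

If $A\in\sA_n$, then $R_{n-1}A=0$. For $j\geq n$ we have $A^{(j)}=A$, so $R_jA\in\sH$. Hence (\ref{e.eulertri}) shows that $\Gamma A=I_nA$ and that $E$ has Euler sequences.

Let $N\subset\Gamma_{\geq m}\cF$ be a submodule, and let $\mathcal G\subset\cF$ be the sum of the images of the maps $N_n\to\cF$. Then $N\subset\Gamma\mathcal G$. A finite sum $\bigoplus N_n$ maps onto $\mathcal G$. The induced map $\bigoplus I_nN_n\to\Gamma\mathcal G$ lands in $N$ and is onto in large degrees. So $N$ agrees with $\Gamma\mathcal G$ in large degrees, and is finitely generated. In particular, $E$ is noetherian.

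The functor $\pi\Gamma_{\geq0}:\sH\to\Pnc(E)$ is exact and kills no nonzero object. We have just seen that it is surjective on subobjects. Applying this to the graph of a morphism shows that it is full. Every object of $\Pnc(E)$ is a quotient of some $\pi I_nA=\pi\Gamma A$, so it is essentially surjective. Finally, $\Gamma f^*=I_0$.
\end{proof}

\begin{prop}\label{p.converse}
Suppose $E:\sA\to\sB$ is admissible, noetherian, and has Euler sequences. Then $\sH=\Pnc(E)$ is a noncommutative conic bundle over $\sA$, and the construction of Proposition \ref{p.forward} recovers $\sB$ and $E$.
\end{prop}

\begin{proof}
Let $M$ be finitely generated. Write $M=P/N$, with $P$ a finite sum of modules $I_nA$. For $j\gg0$, $\cK_j(P)$ is exact, while $\cK_j(M)$ and $\cK_j(N)$ are exact on the right. The long exact sequence shows that $\cK_j(M)$ is exact in the middle for $j\gg0$. The same then holds for $N$, so $\cK_j(M)$ is exact for $j\gg0$.

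We claim that if $\cK_j(M)$ is exact for all $j>n$, then
\begin{equation}\label{e.ext}
\Ext^i_\sH(\pi I_nA,\pi M)=\Ext^i_{\sA_n}(A,M_n)\quad\mbox{for all }i.
\end{equation}
Let $\mathsf G$ be the category of finitely generated modules vanishing in degrees below $n$. For $j\geq n$, the resolution (\ref{e.res}) of $A\langle j\rangle$ is a complex of exact functors of $A$, whose right adjoint is the complex of exact functors $\cK_{j+1}$. This adjunction passes to derived categories. So $M_{\geq n}$ is right orthogonal in $D^b(\mathsf G)$ to all shifts of bounded modules. Since $D^b(\sH)$ is the Verdier quotient of $D^b(\mathsf G)$ by the subcategory these generate, the left side of (\ref{e.ext}) is $\Ext^i_{\mathsf G}(I_nA,M_{\geq n})$. The claim follows because $I_n$ is exact.

By (\ref{e.ext}), $\pi I_n$ embeds $D^b(\sA_n)$ as a full subcategory $\sD_n$ of $\sD=D^b(\sH)$, and $\Hom(\sD_n,\sD_{n+1})=0$. We regard $\sA_n$ as a subcategory of $\sH$ in this way. The sequences
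\begin{equation}\label{e.ses}
0\to\pi I_{n+2}A\to\pi I_{n+1}E_nA\to\pi I_nA\to0
\end{equation}
show that the subcategory generated by $\sD_n$ and $\sD_{n+1}$ is independent of $n$. By the last part of Lemma \ref{l.res}, it is $\sD$. In particular, $\Ext$ groups are finite dimensional, by (\ref{e.ext}). A category with a semiorthogonal decomposition into two admissible subcategories having Serre functors has a Serre functor \cite[Section 3]{bk}. Call it $S$, and put $\tau=S[-d-1]$.

By (\ref{e.ses}), $\rho_n\sA_n=\sA_{n+2}$, so $\tau\sA_n=\sA_{n+2}$ by Lemma \ref{l.rho}. By (\ref{e.ext}), $R_n\pi M=\pi I_nM_n$ for $n\gg0$. Hence an object $\cF$ of $\sD$ lies in $\sH$ if and only if $R_n\cF\in\sA_n$ for $n\gg0$. As $R_{n+2}\tau\cong\tau R_n$, we conclude that $\tau\sH=\sH$. Thus $\sH$ is a $(d+1)$-fold, and (C1) and (C2) hold.

To prove (C3), suppose $\cF\in\sH$ has no nonzero map to or from $\sA_0$. By (\ref{e.ses}), objects of $\sA_{-1}$ are quotients of objects of $\sA_0$, so $H^0R_{-1}\cF=0$. By Lemma \ref{l.rho}, $L_1\cF\in\sA_1$. Objects of $\sA_1$ embed in objects of $\sA_0$, so the unit $\cF\to L_1\cF$ is zero. Hence $L_1\cF=0$, so $\cF\in\sA_0$ and $\cF=0$. The last assertion holds because $R_1\pi I_0=\pi I_1E$ by (\ref{e.ses}).
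\end{proof}

\subsection{The second base}\label{s.base}
Throughout this subsection, $X$ is a regular variety of dimension $d$ with function field $K$. The first part of the next proof is the Eilenberg-Watts construction of \cite{vdb,ew}.

\begin{lemma}\label{l.ew}
An exact endofunctor $T$ of $\coh X$ with an exact left adjoint is given by a sheaf bimodule $\cT$ which is locally free on each side.
\end{lemma}

\begin{proof}
Extend $T$ to quasi-coherent sheaves by direct limits. For an affine open $j:U\to X$, the sheaf $T(j_*\cO_U)$ carries an action of $\cO(U)$, and $Tj_*\cong-\otimes_{\cO(U)}T(j_*\cO_U)$. These sheaves glue to a quasi-coherent sheaf $\cT$ on $X\times X$ which is flat over the first factor. Applying $T$ to a \v{C}ech resolution gives $TA\cong Rp_{2*}(p_1^*A\otimes\cT)$.

Fix a very ample $\cO(1)$. As $T$ is right exact, the graded module $\bigoplus_{n\geq0}T\cO(n)$, whose associated sheaf is $\cT$, is generated in degree zero. So $\cT$ is coherent. Let $r$ be the largest dimension of a fiber of $p_2$ on its support. By base change and duality, $R^rp_{2*}(p_1^*\cO(-n)\otimes\cT)\neq0$ for $n\gg0$. Hence $r=0$.

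All of this also applies to the left adjoint $T'$. So for a closed point $x$, the dimension of
$$
\Hom(T'\cO(-n),k(x))=H^0((Tk(x))(n))
$$
is independent of $n$. Thus $Tk(x)$ has finite length, and the support of $\cT$ is finite over the first factor as well. Now $\cT$ is locally free on the left. It is therefore Cohen-Macaulay of dimension $d$, and so locally free on the right.
\end{proof}

For the rest of this subsection we use the following notation.
\begin{itemize}
\item $E:\coh X\to\sB$ is an admissible functor to a $d$-fold, whose right adjoint $G$ is faithful. Its left adjoint $G'=\tau^{-1}G\tau$ is then faithful too. So $EGB\to B$ is onto and $B\to EG'B$ is one-to-one.
\item $P=E\cO_X$, and $\cT$ is the bimodule representing $GE$.
\item For $c=0,1$, $\mathsf X^c$ is the quotient of $\coh X$ by the sheaves supported in codimension greater than $c$, and $\sB^c$ is the quotient of $\sB$ by the objects which $G$ sends to such sheaves.
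\end{itemize}

\begin{lemma}\label{l.gldim}
The category $\sB^c$ has global dimension at most $c$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.ew}, neither $GE$ nor $G'E$ raises the dimension of supports. Also, $G'B$ is a quotient of $G'EGB$. So $G'$, $E$ and $G$ induce exact adjoint functors between $\mathsf X^c$ and $\sB^c$.

We compute $\Ext$ in the associated locally noetherian categories. An indecomposable injective on $X$ belongs to a point. It vanishes in the quotient if the point has codimension greater than $c$, and remains injective otherwise. Since $X$ is regular, the $i$th term of a minimal injective resolution involves only points of codimension at least $i$. So $\mathsf X^c$ has global dimension at most $c$.

Every injective over $\sB$ is a summand of $EI$ for some injective $I$. It remains injective over $\sB^c$, because $E$ has an exact left adjoint on the quotients. Hence $\sB^c$ has global dimension $m\leq d$. Suppose $m>c$. Then the right exact functor $\Ext^m(B,-)$ on $\sB^c$ kills each $EA$, since $\Ext^m(B,EA)=\Ext^m(G'B,A)$. Every object is a quotient of some $EA$, so we have a contradiction.
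\end{proof}

Thus $\Lambda:=\End_{\sB^0}(P)$ is a semisimple ring containing $K$. By adjunction, it is the generic fiber of $GP$ and of $\cT$. It is finite dimensional over $K$, so it embeds in a matrix ring over $K$. By Kaplansky's theorem it is finite over its center $Z$. We write $\Lambda=\prod\Lambda_i$ and $Z=\prod Z_i$, with $\Lambda_i$ simple.

As in the study of smooth PI rings in \cite{sz}, we control the center through hereditary rings in codimension one. We use the following facts. A semiprime right noetherian PI ring is left noetherian \cite[13.6.15]{mr}. If it is also right hereditary, then it is a finite product of hereditary prime rings \cite[5.4.6]{mr}. Each of these is a finite module over its center, which is a Dedekind domain or a field \cite{rs}.

\begin{lemma}\label{l.local}
Let $x\in X$ have codimension one. Let $\sB_x$ be the quotient of $\sB$ by the objects $B$ with $(GB)_x=0$, and put $\Lambda_x=\End_{\sB_x}(P)$. The center $Z_x$ of $\Lambda_x$ is a semilocal product of Dedekind domains or fields, with total ring of fractions $Z$. Furthermore, $Z_x\cO_{X,x}\subset(GP)_x$ inside $\Lambda$.
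\end{lemma}

\begin{proof}
The points $y$ such that $(y,x)$ is the pair of projections of a point in the support of $\cT$ form a finite set $\Sigma$ of points of codimension one. Let $\cO_\Sigma$ be the semilocal ring of $X$ at $\Sigma$. Then $E$ induces an exact functor $\operatorname{mod}\cO_\Sigma\to\sB_x$. Since $EGB\to B$ is onto, $P$ generates $\sB_x$.

We show that every subobject of $P$ is projective in $\sB_x$. Up to isomorphism, an epimorphism onto such a subobject comes from an epimorphism $B'\to P'\subset P$ in $\sB^1$. As $\sB^1$ is hereditary, this is the pullback of an epimorphism $B\to P$. Pull back $GB\to GP$ along the unit to get an epimorphism $A\to\cO_X$ in $\mathsf X^1$. This splits over $\cO_\Sigma$, and $EA\to P$ factors through $B$. So $B\to P$, and hence $B'\to P'$, splits in $\sB_x$.

Thus $\sB_x\equiv\operatorname{mod}\Lambda_x$, and $\Lambda_x$ is right noetherian and right hereditary. It acts faithfully on the lattice $(GP)_x\subset\Lambda$, which contains $1$. So $\Lambda_x$ is a subring of $\Lambda$ contained in $(GP)_x$. For $q\in\Lambda$ there is a nonzero $a\in\cO_\Sigma$ with $qa\in(GP)_\Sigma$, and then $qa\in\Lambda_x$ by adjunction. Hence $\Lambda_x$ is a right order in $\Lambda$, so it is semiprime, and the facts above apply.

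It remains to see that $Z_x$ is semilocal. The commutative ring $Z_x\cO_{X,x}\subset(GP)_x$ is finite over $\cO_{X,x}$, hence semilocal. For a maximal ideal $\mathfrak m$ of $Z_x$ we have $P/\mathfrak mP\neq0$, so $\mathfrak m(GP)_x\neq(GP)_x$. Therefore $\mathfrak m$ is the contraction of a maximal ideal of $Z_x\cO_{X,x}$.
\end{proof}

\begin{cor}\label{c.center}
A regular order $\cB$ has semisimple generic fiber and normal center.
\end{cor}

\begin{proof}
Apply Lemmas \ref{l.gldim} and \ref{l.local} to $E=-\otimes\cB$, for which $\Lambda_x=\cB_x$. The center is a reflexive sheaf and is integrally closed in codimension one.
\end{proof}

\begin{lemma}\label{l.model}
There is an embedding of $K'=k(\PP^d)$ in $Z$ such that the scheme-theoretic closure $C$ of $\Spec KK'$ in $X\times\PP^d$ is finite over both factors. Here $KK'$ is the subring of $\Lambda$ generated by $K$ and $K'$.
\end{lemma}

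\begin{proof}
Fix $i$. The finitely many $Z_i$-algebra maps $KZ_i\to\overline{Z_i}$ restrict to embeddings $\iota_j$ of $K$. Let $\Omega$ be the field generated by $Z_i$ and all $\iota_j(K)$. It is finite and normal over $Z_i$, and finite over each $\iota_j(K)$. Let $W_j$ be the normalization of $X$ in $\Omega$ with respect to $\iota_j$.

The ring $KZ_i\otimes_{Z_i}KZ_i\subset\Lambda_i\otimes_{Z_i}\Lambda_i^{op}$ acts faithfully on $\Lambda_i$. So each point $(\iota_j,\iota_l):\Spec\Omega\to X\times X$ lies in the support of $\cT$. It follows that the closure of the diagonal point $\Spec\Omega$ in $W_j\times W_l$ is finite and birational over both factors. As these are normal, all $W_j$ are the same model $W$ of $\Omega$.

The group $\operatorname{Aut}(\Omega/Z_i)$ permutes the $\iota_j$, so it acts on $W$. Choose a finite surjection from the quotient to $\PP^d$. The fixed field is purely inseparable over $Z_i$. So, after raising the coordinates to a power of the characteristic if necessary, we have a finite map $W\to\PP^d$ which embeds $K'$ in $Z_i$.

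Do this for each $i$, and embed $K'$ diagonally in $Z$. Every prime of $KK'$ lies under a prime of $KZ$. Hence every component of $C$ is the image of one of the varieties $W$ under a map which is finite over both factors.
\end{proof}

\begin{prop}\label{p.base}
There is a regular order $\cB$ on $\PP^d$ and an equivalence $\sB\equiv\coh\cB$, under which $E$ is given by a sheaf bimodule and $P=\cB$.
\end{prop}

\begin{proof}
Let $u:C\to X$ and $v:C\to\PP^d$ be the projections. We claim that $u_*\cO_C\subset GP$ inside the constant sheaf $\Lambda$. As $GP$ is locally free, it suffices to check this at a point $x$ of codimension one. The ring $Z_x$ is defined by finitely many valuations of the $Z_i$. Choose an affine open $U\subset\PP^d$ containing their centers and the finite set $v(u^{-1}x)$. Then $\cO(U)\subset Z_x$, and by Lemma \ref{l.local},
$$
(u_*\cO_C)_x=\cO(U)\cO_{X,x}\subset(GP)_x.
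$$

Since $G$ is exact and faithful, Beck's theorem identifies $\sB$ with the category of coherent modules over the monad $GE$, that is, over the bimodule algebra $\cT$. As $\cT$ is torsion-free, identities in it may be checked in $\Lambda$. So the claim gives a map of bimodule algebras $u_*\cO_C\to\cT$, with source supported on the diagonal. Thus $\cT=(u\times u)_*\cT_C$ for a bimodule algebra $\cT_C$ on $C$ with the same modules. Since $K'$ is central in $\Lambda$, $\cT_C$ is a sheaf on the closed subscheme $C\times_{\PP^d}C$. Therefore $\cB=(v\times v)_*\cT_C$ is an ordinary sheaf of algebras on $\PP^d$, again with the same modules. It is Cohen-Macaulay of dimension $d$, hence locally free, and it is a regular order by Lemma \ref{l.order}. The functor $E$ is given by $(u\times v)_*\cT_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}]
Part (1) is Propositions \ref{p.forward} and \ref{p.converse}. In part (2), the Euler sequences give $B\subset E_2E_1B$, so $E_1$ is faithful. Hence Proposition \ref{p.base} applies to $E(-\otimes_X\cA)$. The resulting bimodule $\cE$ inherits a left $\cA$-action, and $E\cong-\otimes_\cA\cE$ by right exactness.
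\end{proof}

\subsection{The rank and the Frobenius condition}
From now on, $\cA$ is an Azumaya algebra of degree $a$ on $X$, $\cB$ is a regular order of dimension $d$ on $X'$, and $Y$ is the spectrum of the center of $\cB$.

\begin{prop}\label{p.rank}
Let $\cE$ be a sheaf $\cA$-$\cB$-bimodule which is locally projective on the left and free of rank one on the right. If $\cE$ is noetherian and has Euler sequences, then it has rank $(4,1)$, and $\cB$ is Frobenius.
\end{prop}

\begin{proof}
{\it Step 1: The rank.} The generic fibers of $\cA$ and $\cB$ are semisimple, hence symmetric algebras. So $\tau$ is generically trivial, and generically $E_n$ depends only on the parity of $n$. The functor $E_1E_0$ multiplies generic length by an integer $t\geq0$. Let $A\in\coh\cA$ have generic length one, and let $r_j$ be the generic length of $(I_0A)_{2j}$. The Euler sequences give
$$
r_0=1,\qquad r_1=t-1,\qquad r_{j+1}=(t-2)r_j-r_{j-1}.
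$$
If $t\leq3$, then one of $r_1,r_2,r_3$ is negative.

Suppose $t\geq5$. We use the growth argument of \cite{stz}. By induction $r_{j+1}\geq2r_j$, so $r_1+\dots+r_{j-1}<r_j$. We can therefore choose successively, for $j\geq1$, a subobject of $(I_0A)_{2j}$ of generic length one which is not in the submodule generated by the earlier choices. This contradicts noetherianity, so $t=4$.

The right module underlying $\cE_{2j-1}$ is $E_{2j-1}\cB=E_{2j-1}E_0\cA$. It is locally projective over an Azumaya algebra, so it is locally free of rank $4$. Dually, each $\cE_{2j}$ is locally free of rank $4$ on the left.

\medskip
{\it Step 2: The Frobenius condition.} Extend scalars to $\overline k$, and let $\mathcal S$ be a simple $\cB$-module. It suffices to show that $\dim\tau\mathcal S=\dim\mathcal S$ for all $\mathcal S$. For then, at each closed point of $X'$, the projective left modules $\omega_\cB$ and $\cB$ have the same top, and so are isomorphic.

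Put $b_j=\dim\tau^{-j}\mathcal S=\dim E_{2j+1}\mathcal S$. This is a positive multiple of $a$. The bimodule $\omega_\cB$ is central over $Y$, so all $\tau^{-j}\mathcal S$ lie over one geometric point $y$ of $Y$, and they form a finite orbit. By Corollary \ref{c.center}, the strict henselization $O$ of $Y$ at $y$ is a domain. So $\cB\otimes_YO$ is an order in a central simple algebra. The degree of this algebra is at most $4a$, since by Step 1 the generic fiber of $\cB$ embeds in $4\times4$ matrices over that of $\cA$. Modulo its radical, $\cB\otimes_YO$ is a product of matrix algebras over purely inseparable extensions of the residue field. Their sizes are the dimensions of the simple modules over $y$. Orthogonal idempotents lift, so the sum of these sizes is at most $4a$.

Hence the sum of the $b_j$ over a period is at most $4a$. If $(b_j/a)$ is not constant, its period is therefore $(1,3)$, $(1,2)$ or $(1,2,1)$, up to rotation. Replacing $\mathcal S$ by a translate, we may assume that $(b_0,b_1)=(a,3a)$ or $(b_0,b_1,b_2)=(a,2a,a)$.

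Let $Q=I_1\mathcal S$. By Step 1 and (\ref{e.period}), each $E_{2j+1}E_{2i}$ multiplies dimension by $4$. The Euler sequences give
\begin{align*}
[Q_4]&=[E_3E_2Q_2]-[E_3\mathcal S]-[Q_2],\\
[Q_6]&=[E_5E_4Q_4]-[E_5E_2Q_2]+[E_5\mathcal S]-[Q_4].
\end{align*}
Thus $\dim Q_4=3b_0-b_1$ and $\dim Q_6=5b_0-3b_1+b_2$, so $Q_4$ or $Q_6$ vanishes. But $Q$ has no socle, so this forces $\mathcal S=0$, a contradiction.
\end{proof}

\subsection{Euler sequences and families}
For the rest of this section, $\cB$ is Frobenius and $\cE$ is any sheaf bimodule of rank $(4,1)$. The bimodules $\omega_\cA^{\pm1}$ and $\omega_\cB^{\pm1}$ are free of rank one on each side near any finite set of points. Hence $\cE_n$ has rank $(4,1)$ for $n$ even and rank $(1,4)$ for $n$ odd.

For a commutative noetherian $k$-algebra $O$, a {\it module over $O$} is defined as in Section \ref{s.sym}, with components the coherent $O\otimes_k\cA$- or $O\otimes_k\cB$-modules whose support is finite over $\Spec O$. If $O$ is a field, we put $\ell(M_n)=2\dim_OM_n$ for $n$ even and $\ell(M_n)=\dim_OM_n$ for $n$ odd. Then
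\begin{equation}\label{e.ell}
\ell(E_nM_n)=2\ell(M_n)\quad\mbox{for all }n.
\end{equation}

\begin{lemma}\label{l.socle}
Let $Q$ be a module over a field such that $\cK_i(Q)$ is exact in the middle for all $i>m$. Then $\cK_j(Q)$ is exact on the left for $j>m+\ell(Q_m)$.
\end{lemma}

\begin{proof}
Suppose $j>m$ and $\cK_j(Q)$ is not exact on the left. Put $N_j=0$, and for $i\leq j$ let $N_{i-1}\subset Q_{i-1}$ be the preimage of $E_iN_i$. Then $N_{j-1}\neq0$. For $m<i<j$, the map $\mu_i$ sends $E_iN_i$ into $N_{i+1}$, and $N_{i-1}$ maps onto the kernel of $E_iN_i\to N_{i+1}$. By (\ref{e.ell}),
$$
\ell(N_{i-1})-\ell(N_i)\geq\ell(N_i)-\ell(N_{i+1}).
$$
Hence $\ell(Q_m)\geq\ell(N_m)\geq j-m$.
\end{proof}

\begin{prop}\label{p.euler}
The bimodule $\cE$ has Euler sequences.
\end{prop}

\begin{proof}
For a simple object $\mathcal S\in\sA_n$, Lemma \ref{l.socle} with $m=n-1$ shows that $\cK_j(I_n\mathcal S)$ is exact for $j\geq n$. Assume inductively that $\bS_{n,j-1}$ and $\bS_{nj}$ are locally projective on the left. Then the first map in (\ref{e.euler}) is a map of locally projective left modules which is one-to-one modulo the radical at each closed point. So it is locally split, and $\bS_{n,j+1}$ is locally projective.
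\end{proof}

\begin{lemma}\label{l.family}
Over any commutative noetherian $k$-algebra $O$, each module $M=I_0A$ is noetherian.
\end{lemma}

\begin{proof}
By noetherian induction we may assume the result for all proper quotients of $O$. If $tt'=0$ with $t,t'\neq0$, then $M/tM$ and $tM$ are noetherian. So we may assume $O$ is a domain, with fraction field $\kappa$. Suppose $M$ is not noetherian, and choose $N$ as in Lemma \ref{l.cohen}.

Since $M/N$ has no socle, $\cK_j(N)$ is exact on the left and in the middle for $j\geq0$. So over $\kappa$, the value of $\ell$ on the cokernel of $E_jN_j\to N_{j+1}$ is
$$
\ell(N_{j+1})-2\ell(N_j)+\ell(N_{j-1}).
$$
A convex integer sequence bounded above by $\ell(M_j)=(j+1)\ell(A)$ is eventually linear. Hence there is an $m\geq0$ such that the submodule $N'$ generated by $N_{\leq m}$ agrees with $N$ over $\kappa$.

Let $Q=M/N'$ and $c=\ell(Q_m\otimes\kappa)$. For $j>m$, the complex $\cK_j(Q)$ is exact in the middle and on the right, and this persists under base change. Over $\kappa$ it is exact. Choose $0\neq t\in O$ such that $Q_j[t^{-1}]$ is free for $j\leq m+c+1$, and consider the fiber $\overline Q$ of $Q$ at any point of $\Spec O[t^{-1}]$. The complex $\cK_j(\overline Q)$ is exact for $m<j\leq m+c$ by counting dimensions, and for $j>m+c$ by Lemma \ref{l.socle}. So every $Q_j[t^{-1}]$ has constant fiber dimension, and is locally free. Its torsion submodule $(N_j/N'_j)[t^{-1}]$ therefore vanishes.

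By induction, $N/(N\cap tM)$ is finitely generated. We have $N\cap tM=tN''$, where $N''=(N:t)\supset N$. If $N''\neq N$, then $N''$ is finitely generated, and hence so is $N$. If $N''=N$, then for $j\gg0$ the cokernel of $E_jN_j\to N_{j+1}$ is both $t$-divisible and killed by a power of $t$, so it is zero. Either way we have a contradiction.
\end{proof}

\subsection{Noetherianity}
Replacing $\cB$ by the locally isomorphic, Morita equivalent order $\sEnd_\cB(\cE)$, we may assume $\cE=\cB$ as a right module. Then the generic fiber $\Lambda=\prod\Lambda_i$ of $\cB$ contains the generic fiber $\Delta$ of $\cA$. Let $K$ and $Z=\prod Z_i$ be the centers of $\Delta$ and $\Lambda$, and put $F=KZ=\prod F_i$. The next lemma leads to a pair of double covers. Such pairs are also the basis of the analysis of ruled surfaces in \cite{rains}.

\begin{lemma}\label{l.cases}
At least one of the following holds.
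\begin{enumerate}
\item There is a finite surjection $X\to V$ of varieties such that $k(V)\subset K$ is central in $\Lambda$.
\item The algebra $F$ is free of rank two over both $K$ and $Z$. Over each $\overline{Z_i}$, the inclusion $\Delta F_i\subset\Lambda_i$ takes the form $M_a\otimes F_i\subset M_a\otimes M_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Azumaya $F_i$-algebra $\Delta F_i=\Delta\otimes_KF_i$ splits over $\overline{Z_i}$. So the inclusion takes the form $M_a\otimes F_i\subset M_a\otimes M_{\nu_i}$ for some $\nu_i$. Similarly, $\Lambda_i$ is a faithful module over the Azumaya $F_i$-algebra $\Delta F_i\otimes_{Z_i}\Lambda_i^{op}$ of degree $a^2\nu_i$, which splits over $\overline K$. Hence $\dim_K\Lambda_i=a^2\nu_i\lambda_i$, where $F_i\otimes_K\overline K$ embeds in $M_{\lambda_i}(\overline K)$. Thus $\sum\lambda_i\nu_i=4$. If $F_i\neq Z_i$ then $\nu_i\geq2$, and if $F_i\neq K$ then $\lambda_i\geq2$.

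If $F_i=Z_i$ for all $i$, then (1) holds with $V=X$. Suppose $F_i\neq Z_i$ for exactly one $i$, and that $F_i=K$ for this $i$. Let $V$ be the corresponding component of $Y$. The support of $\cE$ in $X\times V$ is finite and birational over $X$, so it is the graph of a finite map, and (1) holds. In the remaining cases, the list of pairs $(\lambda_i,\nu_i)$ is either $(2,2)$ or $(1,2),(1,2)$. Commutative subalgebras of $M_2$ have dimension at most two, so (2) holds.
\end{proof}

Suppose we are in case (2). Following the strategy of \cite{atv,vdb}, we construct a normal element of degree two. Let $C=\Spec_Y(\cB\cap F)$. It is finite over the support of $\cE$ in $X\times Y$, hence over $X$. We omit direct images under finite maps from the notation. The sheaf $\cO_C$ consists of the elements of $F$ which preserve $\cE$. By duality it consists of those which preserve any given $\cE_n$, so every $\cE_n$ is a sheaf on $C$.

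An algebra containing an Azumaya algebra is the tensor product of that algebra and its centralizer. Therefore $\cB\cap\Delta F=\cA\otimes_X\cO_C=:\cA_C$. Put $\cT_0=\cE_0\otimes\cE_1$; this is $\cB$, viewed as an $\cA_C$-bimodule. The subsheaf
$$
\cL_0:=\cA_C/\cA\subset\cT_0/\cA=\bS_{02}
$$
is saturated in a locally free $\cO_X$-module, so it is reflexive. Hence $\cO_C/\cO_X$ is reflexive of rank one, and so invertible. Thus $\cL_0$ is an invertible $\cA$-bimodule, and $C\to X$ is flat of degree two.

Let $s_0$ and $s$ be the involutions $c\mapsto\operatorname{tr}(c)-c$ of $F$ over $K$ and over $Z$. They act on $C$, since $X$ and $Y$ are normal. Let $\cI$ be the ideal of the graph of $s_0$ in $C\times_XC$. If locally $\cO_C=\cO_X[\theta]$, then $\cI$ is generated by $\theta\otimes1-1\otimes s_0(\theta)$. It is an invertible sheaf on the diagonal. Now $\cE_1\otimes_\cA\cE_2$ is a sheaf on $C\times_XC$, and we let $\cL_1$ be the image of $\cI(\cE_1\otimes\cE_2)$ in $\bS_{13}$. Using $\cE_n$ in place of $\cE_0$, we define $\cT_n$, $\cL_n$ and $\cL_{n+1}$ for every even $n$.

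\begin{lemma}\label{l.normal}
In case (2) of Lemma \ref{l.cases}, the following hold.
\begin{enumerate}
\item For $n$ even, $\cT_n/\cA_C$ is a sheaf on the graph of $s$ in $C\times C$.
\item For all $n$, $\cL_n$ is a quotient of an invertible bimodule.
\item For all $n$, $\cL_n\cE_{n+2}=\cE_n\cL_{n+1}$ in $\bS_{n,n+3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Our hypotheses and definitions are unchanged by even shifts of the index. They are also unchanged by passing to opposite algebras, which reverses the sequence $(\cE_n)$. So it suffices to prove (1) and (3) for $n=0$, and (2) for $n=1$.

Write $F=Z\oplus Z\alpha$, and for $x\in\Lambda$ put
$$
\epsilon(x)=\alpha x-x\,s(\alpha).
$$
Let $\beta:\Delta F\to Z$ be the reduced trace to $F$, followed by the coefficient of $\alpha$. This is a Frobenius form. For $x\in M_2$, the polarized Cayley-Hamilton identity gives $\epsilon(x)=\operatorname{tr}(x)\alpha-\operatorname{tr}(s(\alpha)x)$. So, by Lemma \ref{l.cases}, $\epsilon$ is a $\Delta F$-bimodule map $\Lambda\to\Delta F$, and $\beta\epsilon$ is the reduced trace $\trd$ of $\Lambda$. As $\cT_0/\cA_C$ is torsion-free, the inclusion $\epsilon(\Lambda)\subset\Delta F$ proves (1). As $\trd$ is nondegenerate, every right $\Delta F$-linear map $\Lambda\to\Delta F$ has the form $\varphi_y(x)=\epsilon(yx)$ for a unique $y\in\Lambda$. A direct computation gives
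\begin{equation}\label{e.key}
b\,\varphi_y(x)-\varphi_{by}(x)=(b\alpha-\alpha b)y\,x\qquad(b,x,y\in\Lambda).
\end{equation}

We have $\cE_1=\cB$ and $\cE_1\otimes_\cA\cE_2=\sEnd_\cA(\cE_1)$, and the relations defining $\bS_{13}$ are the left multiplications by $\cB$. Consider the subsheaf
$$
\cH:=\cI(\cA_C\otimes_\cA\cE_2)=\sHom_{\cA_C}(\cB,\cA_C).
$$
The equality holds because on $\cA_C\otimes_\cA\cE_2=\cO_C\otimes_X\cE_2$, the image of $\theta\otimes1-1\otimes s_0(\theta)$ is the kernel of $\theta\otimes1-1\otimes\theta$. We have $\cI(\cE_1\otimes\cE_2)=\cB\cH$. This is a sheaf on the diagonal of $C\times_XC$, so we may study it locally on $Y$. The map $y\mapsto\varphi_y$ identifies $\cH$ with the right $\cB$-module
$$
\cJ=\{y\in\Lambda:\epsilon(y\cB)\subset\cA_C\}.
$$

We claim that $\cB\cJ\subset\cJ$. Since $\cA_C$ is reflexive, we may check this at a point of $Y$ of codimension one. There $\cO_Y$ is a discrete valuation ring, so $\cO_C=\cO_Y[\alpha']$ with $\alpha'=z\alpha+z'$, $z\in Z^\times$ and $z'\in Z$. The maps attached to $\alpha'$ are $\epsilon'=z\epsilon$ and a Frobenius form $\beta'$ for $\cA_C$ over $\cO_Y$. So $y\in\cJ$ if and only if $\beta'\epsilon(y\cB)\subset\cO_Y$, that is, $\trd(y\cB)\subset z\cO_Y$. Since $\trd(by\cB)=\trd(y\cB b)$, the claim follows.

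For $b\in\cB$ and $y\in\cJ$, (\ref{e.key}) now shows that $b\varphi_y$ differs from $\varphi_{by}\in\cH$ by a left multiplication. Setting $x=1$ shows that the multiplier lies in $\cB$. Thus $y\mapsto\varphi_y$ is a surjective map of bimodules $\cJ\to\cL_1$.

The right module $\cJ\cong\cI\otimes_C\cE_2$ is locally free of rank one. So locally on $X'$ we have $\cJ=y\cB$, with $y^{-1}\cB y\subset\cB$. Conjugation by $y$ has determinant one on the semisimple $k(X')$-algebra $\Lambda$, so this inclusion is an equality. Hence $\cJ$ is invertible, proving (2).

Finally, identify the right module $\cE_0\otimes\cE_1\otimes\cE_2$ with $\cE_1\otimes\cE_2$. We have shown that $\cE_0\cL_1$ is the image of $\cH$ in $\bS_{03}$. On the other hand, $\cL_0\cE_2$ is the image of $\cA_C\otimes\cE_2=(1\otimes\cE_2)+\cH$, and the first summand consists of relations. This proves (3).
\end{proof}

\begin{prop}\label{p.noeth}
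The algebra $\Snc(\cE)$ is noetherian.
\end{prop}

\begin{proof}
By (\ref{e.res}), it suffices to treat the modules $I_nA$ with $n$ even. Shifting the index, we may assume $n=0$. So it suffices to show that $M=I_0(\mathcal P\otimes_X\cA)$ is noetherian for each line bundle $\mathcal P$ on $X$. The components $M_n=\mathcal P\otimes\bS_{0n}$ are sheaf bimodules. We will use the following consequence of Lemma \ref{l.family}.
\begin{itemize}
\item[($*$)] Let $X\to V$ be finite. Suppose $M/N$ has no socle, and each $N_{2m}$ is a sheaf $\cO_V$-$\cA$-subbimodule of $M_{2m}$. Then $N$ is finitely generated.
\end{itemize}
Indeed, $N_{2m-1}$ is the kernel of $M_{2m-1}\to E_{2m}(M/N)_{2m}$, so it too is a subbimodule. We may then apply the lemma over each member of a finite affine cover of $V$.

\medskip
{\it Case 1: Lemma \ref{l.cases}(1) holds.} Each $M_{2m}$ is torsion-free, and $k(V)$ acts centrally on its generic fiber. So, as a sheaf on $V\times X$, it is a sheaf on the graph of $X\to V$. Its right submodules are therefore subbimodules. The result follows from ($*$) and Lemma \ref{l.cohen}.

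\medskip
{\it Case 2: Lemma \ref{l.cases}(2) holds.} For a submodule $N\subset M$, put $(N\cL)_{n+2}=N_n\cL_n$. By Lemma \ref{l.normal}(3), $N\cL$ is a submodule, and it is finitely generated if $N$ is.

We first show that $M/M\cL$ is noetherian. By Lemma \ref{l.cohen}, it suffices to show that $N\supset M\cL$ is finitely generated when $Q=M/N$ has no socle. For $m\geq1$, let $\mathcal U_m$ be the quotient of
$$
\mathcal P\otimes(\cT_0/\cA_C)\otimes_\cA\cdots\otimes_\cA(\cT_{2m-2}/\cA_C)
$$
by the action of $\cI$ at each tensor product over $\cA$. Since $Q\cL=0$, multiplication induces an epimorphism $\mathcal U_m\to Q_{2m}$. Let $\mathcal V_m$ be its kernel. The map $\mathcal U_m\otimes\cT_{2m}\to\mathcal U_{m+1}$ is balanced over $\cO_C$, up to the twist $s_0$. Hence
$$
(\mathcal V_m\cO_C)\cT_{2m}=\mathcal V_m\cT_{2m}\subset\mathcal V_{m+1}.
$$
So the image of $\mathcal V_m\cO_C$ in $Q$ generates a bounded submodule, and must vanish. Thus $\mathcal V_m$ is a right $\cO_C$-submodule. By Lemma \ref{l.normal}(1), $\mathcal U_m$ is a sheaf on the graph of the automorphism $ss_0s\cdots s_0s$ of $C$. Therefore $\mathcal V_m$ is a subbimodule, and so is $N_{2m}$. The same is trivially true of $N_0$. Now ($*$) applies with $V=X$.

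We finish with the Hilbert basis argument of \cite{atv}. Suppose $M$ is not noetherian, and choose $N$ as in Lemma \ref{l.cohen}. Let $N''_n\subset M_n$ be the largest subobject with $N''_n\cL_n\subset N_{n+2}$. By Lemma \ref{l.normal}(3), $N''$ is a submodule containing $N$. By Lemma \ref{l.normal}(2), $N\cap M\cL=N''\cL$. Since $M/M\cL$ is noetherian, $N=N'+N''\cL$ with $N'$ finitely generated. If $N''\neq N$, then $N''$ is finitely generated, and so is $N$. If $N''=N$, then $N=N'$ by induction on the degree. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The first part follows from Theorem \ref{t.general} and Proposition \ref{p.rank}. The second follows from Propositions \ref{p.euler}, \ref{p.noeth} and \ref{p.converse}.
\end{proof}

\section{Applications}\label{s.app}

\subsection{Homogeneous noncommutative curves of genus zero}
Let $\sH$ be such a curve, let $\cL$ be a line bundle, and let $D=\End(\cL)$. This division ring is an Azumaya algebra over its center. We use the following facts from \cite{kussin}. The pair $(\cL,\tau^{-1})$ is ample, and there is an Auslander-Reiten sequence
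$$
0\to\tau\overline\cL\to\cL^{\oplus m}\to\overline\cL\to0
$$
such that $(\cL,\overline\cL)$ is an exceptional pair whose sum is a tilting object.

Thus $f^*=-\otimes_D\cL$ satisfies (C1) and (C2). Suppose $\Hom(\cL,\cF)=0=\Hom(\cF,\cL)$. The sequence and Serre duality give $\Hom(\overline\cL,\cF)=0=\Ext^1(\overline\cL,\cF)$. So $\cF$ is a sum of copies of $\cL$, and is zero. This proves (C3). The functor $E_{-1}$ of Proposition \ref{p.forward} is given by the underlying bimodule $M=\Hom(\cL,\overline\cL)$. Hence $\sH\equiv\Pnc(M)$, which is the equivalence of \cite{tsen,witt}.

\subsection{Commutative conic bundles}

\begin{cor}
Let $f:W\to X$ be a flat morphism of smooth varieties whose geometric fibers are plane conics, possibly degenerate. Then $\coh W\equiv\Pnc(\cE)$, where $\cE$ has rank $(4,1)$ over $\cO_X$ and a Frobenius regular order $\cB$.
\end{cor}

\begin{proof}
Conditions (C1) and (C2) hold because $Rf_*\cO_W=\cO_X$ and $\omega_{W/X}^{-1}$ is relatively very ample. If $\Hom(\cF,f^*A)=0$ for all $A$, then $R^1f_*(\cF\otimes\omega_{W/X})=0$ by relative duality. So $\cF$ is relatively $0$-regular in the sense of Castelnuovo and Mumford, and $f^*f_*\cF\to\cF$ is onto. This proves (C3).
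\end{proof}

Here $D^b(\coh\cB)$ is the kernel of $Rf_*$, which Kuznetsov \cite{kuz} described in terms of the even Clifford algebra. A different link between Clifford algebras and bimodules of rank $(4,1)$ appears in \cite{bpv}.

\subsection{Further examples}
Let $\cF$ be a sheaf bimodule of rank $(m,n)$, with $mn=4$, over Azumaya algebras $\cA$ and $\cA'$ on regular varieties. Under the Morita equivalence between $\cA'$ and $\sEnd_{\cA'}(\cF)$, it becomes a bimodule of rank $(4,1)$. So Theorem \ref{t.main} gives the following extension to Azumaya algebras of the noetherianity theorems of \cite{vdb,dtp}, for projective bases.

\begin{cor}
For every such $\cF$, the algebra $\Snc(\cF)$ is noetherian and $\Pnc(\cF)$ is a noncommutative conic bundle over $\coh\cA$.
\end{cor}

Finally, suppose $\operatorname{char}k\neq2$, and let $C$ be a smooth variety with involutions $s_0$ and $s$ such that $X=C/s_0$ is smooth. Push the skew group algebra $\cO_C*\langle s\rangle$ forward along a finite surjection $C/s\to\PP^d$. The result is a Frobenius regular order $\cB$, and $\cB$ is an $\cO_X$-$\cB$-bimodule of rank $(4,1)$. We obtain a noncommutative conic bundle over $X$ whose second base is the orbifold $[C/s]$. If $s_0s$ has infinite order, this bimodule is not central over any subfield of finite index in $k(X)$.

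\end{document}
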